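\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\st}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Locally dissipative solutions to the stochastic Euler equations]{A short construction of locally dissipative solutions to the stochastic 3D Euler equations}
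\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Pappalettera and Triggiano. For every $\alpha<1/7$, the three-dimensional Euler equations with additive noise have global, probabilistically strong $C^\alpha$ solutions that obey a prescribed local energy balance up to an arbitrarily large stopping time, and these solutions are not unique in law. Our perturbations are explicit, compactly supported solutions of a linear system, each travelling at a constant velocity. The errors are therefore algebraic expressions, and the iteration closes in $C^1$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns an ideal incompressible fluid on $\T^3=\R^3/2\pi\Z^3$, forced by a divergence-free Wiener process $z=Q^{1/2}W$:
\begin{equation}\label{SE}\tag{SE}
du+\dvg(u\otimes u)\,dt+\nabla p\,dt=dz,\qquad \dvg u=0.
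\end{equation}
Convex integration, brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}, was applied to \eqref{SE} by Hofmanov\'a, Zhu and Zhu \cite{HZZ22}, who proved non-uniqueness in law. L\"u, L\"u and Zhu \cite{LLZ25} reached every H\"older exponent below $1/3$, with strict dissipation of the total energy up to a stopping time. Chen and Zhong \cite{CZ26} obtained dissipation of the mean total energy for a class of rougher noises and exponents below $1/5$.

The local energy inequality of Duchon and Robert \cite{DR00} asks for more: energy may not be created anywhere. We prescribe the dissipation exactly, through the local energy equality
\begin{equation}\label{LEE}\tag{LEE}
\tfrac12 d|u|^2+\dvg\big((\tfrac12|u|^2+p)u\big)\,dt-\mathfrak q\,dt-u\cdot dz=-E'\,dt .
\end{equation}
Here $E=E(t)$ is given, the differentials are It\^o's, and $\mathfrak q=\frac12\sum_k|Q^{1/2}e_k|^2$ for an orthonormal basis $\{e_k\}$ of the solenoidal $L^2$ fields. Both equations are understood after testing in space and integrating in time. If $E'>0$, then \eqref{LEE} gives the strict local energy inequality.

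Without noise, non-unique solutions satisfying the local energy inequality were found in $L^\infty$ by De Lellis and Sz\'ekelyhidi \cite{DS10}, in H\"older spaces by Isett \cite{Is22}, in $C^\alpha$ for all $\alpha<1/7$ by De Lellis and Kwon \cite{DK22}, and in $L^3$-based spaces up to the exponent $1/3$ by Giri, Kwon and Novack \cite{GKN}. Pappalettera and Triggiano \cite[Theorem 1.1]{PT25} extended the result of \cite{DK22} to \eqref{SE}. We give a new proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $(\Omega,\FF,\{\FF_t\}_{t\ge0},\PP)$ be a stochastic basis satisfying the usual conditions, carrying a divergence-free $Q$-Wiener process $z$ with values in $H^4(\T^3,\R^3)$. Let $T>0$, $\varkappa\in(0,1)$, $\alpha\in(0,1/7)$ and $E\in C^1_{loc}([0,\infty),\R)$. There are a stopping time $\st$ with $\PP\{\st\ge T\}\ge\varkappa$ and two progressively measurable processes $(u^+,p^+)$, $(u^-,p^-)$ such that, almost surely:
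\begin{enumerate}
\item $u^\pm\in C([0,\infty),C^\alpha(\T^3,\R^3))$ and $p^\pm\in C([0,\infty),C^{2\alpha}(\T^3,\R))$;
\item $(u^\pm,p^\pm)$ solves \eqref{SE} on $[0,\infty)$ and satisfies \eqref{LEE} on $[0,\st]$.
\end{enumerate}
The two solutions have the same deterministic initial value, and their laws on $[0,T]$ differ.
\end{thm}

In \cite{PT25} the regularity required of the noise grows without bound as $\alpha\uparrow1/7$, and the two solutions separate only after $\st$. That paper also contains results on ergodic measures for continuous forcings, which we do not consider.

The proof in \cite{PT25}, like the one in \cite{DK22}, transports Mikado flows by the flow of a regularized velocity. It needs mollification in space and along trajectories, inverse divergence operators, a microlocal expansion, commutator estimates, and many derivatives of the iterates. It obtains both the continuation beyond $\st$ and the non-uniqueness from a second convex integration scheme, that of \cite{LLZ25}. We use none of these, because of three observations.

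\emph{Straight lines suffice.} Mikado flows carry no pressure, so the approximate solutions accelerate only in response to their errors and to the noise. On the space-time cells that are needed anyway to keep the pipes apart, trajectories are straight up to an affordable error. We therefore freeze all coefficients in each cell and let the cell move at constant velocity. Frozen coefficients are never differentiated, so no derivative is lost.

\emph{Constant coefficients allow exact potentials.} We treat the momentum flux, the energy density and the energy flux as unknowns of a linear system. In the frame of its cell, a localized pipe extends to an exact solution of this system, given by the formulas \eqref{blocks}. The new errors are then read off pointwise from a Galilean transformation.

\emph{A delayed noise can be anticipated.} Each step uses the noise with a small delay, which leaves time to raise the amplitude before the noise becomes large. A single iteration then produces the solution on all of $[0,\infty)$.

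Several ingredients are borrowed. The linear system and its localized waves go back to \cite{DS09}; versions that include the energy flux are used for bounded solutions in \cite{Ma23,GK25}. Phases moving at constant velocities appear in \cite{DS13}. Isett and Oh \cite{IO16} introduced waves localized at small scales, together with geometrically growing frequencies. Mikado flows are due to Daneri and Sz\'ekelyhidi \cite{DaS17}, and the current $\phi$ to Isett \cite{Is22}. From \cite{DK22} we take the cancellation of $\phi$ by third moments of pipes, the separation of pipes by shifts chosen cell by cell, the balance of scales that gives $1/7$, and the bifurcation argument for non-uniqueness. One-sided mollification of the noise, refined at each step, is used in \cite{HLP24,LLZ25,PT25}, and random amplitudes have been used before to construct global solutions, for instance in \cite{LLZ25}. No result of these papers is used in the proof.

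Section~\ref{sec:prelim} states the iteration lemma and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:velocity} builds the perturbation, and Section~\ref{sec:errors} computes the errors it leaves. Section~\ref{sec:noise} updates the noise and completes the proof of the lemma.

\section{Preliminaries and the iteration lemma}\label{sec:prelim}

\subsection{Notation}
Dividing $x,u,z$ by $2\pi$ and $p,E$ by $4\pi^2$, we may assume that $\T^3=\R^3/\Z^3$. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\T^3)$ pairing, $\xi\odot\xi'=\xi\otimes\xi'+\xi'\otimes\xi$, and $\partial_\xi=\xi\cdot\nabla$. The constants in $\lesssim$ are absolute: they depend neither on the data, nor on the sample path, nor on any parameter below.

We may assume $\varkappa>1/2$. Our stopping time will satisfy $\st\le T$, so we may also assume $E\in C^1_c(\R)$. For $t<0$ we put $z(t)=0$ and $\FF_t=\FF_0$.

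\subsection{Parameters, noise and amplitudes}
Fix an integer $n\ge1$ with $\alpha<n/(7n+3)$. Let $N$ be an integer, large enough to absorb finitely many absolute constants, and set
\begin{gather*}
\sigma=N^{-n},\qquad \delta=N^{-3n-1},\qquad K=N^{7n+3},\qquad \eps=N^{-1/2},\\
\mu_q=K^{-q},\qquad \lambda_q=(\delta\mu_q)^{-1},\qquad d_q=(K\sigma)^{-q}.
\end{gather*}
Step $q$ uses cells of size $\mu_q$, the frequency $\lambda_q$ and the delay $d_q$. It reduces the errors by the factor $\delta$, and the amplitude then drops by the factor $\sigma$. We have
\begin{equation}\label{param}
\delta=N^{-1}\sigma^3,\qquad K\sigma\delta^2=N,\qquad K\sigma^4\delta=N^2,\qquad \sigma K^\alpha<1 .
\end{equation}

Let $\vartheta=\frac{3n+1}{6n+3}<\frac12$, so that $d_q^\vartheta=\delta^q$. By Kolmogorov's criterion and the embedding $H^4\subset C^2$, almost every path of $z$ is locally H\"older continuous of every order $\vartheta'<1/2$, with values in $C^2$. We argue with one such path. The adapted, nondecreasing process $Z(t)=\|z\|_{C^\vartheta((-\infty,t],C^2)}$ is continuous, because locally its increments are at most a multiple of $|t'-t|^{\vartheta'-\vartheta}$. Choose an integer $L\ge1+\|E\|_{C^1}$ with $\PP\{Z(T)<L\}\ge\varkappa$, and put
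\[
\st=T\wedge\inf\{t\ge0:Z(t)\ge L\},\qquad \ell(t)=\max\{L,Z(t)\},\qquad \ell_q(t)=\ell(t-d_{q+1}).
\]
Then $\PP\{\st=T\}\ge\varkappa$. The iteration starts at an index $q_0\ge1$ so large that
\begin{equation}\label{q0}
(T+2)L\,\delta^q\le\delta\sigma^{3q}\qquad\text{for all }q\ge q_0,
\end{equation}
which is possible by \eqref{param}.

Fix a probability density $\mathfrak m\in C_c^\infty((1,2))$ and let $z_q(t)=\int \mathfrak m(r)z(t-d_qr)\,dr$. At time $t$, both $z_q$ and $z_{q+1}$ involve $z$ only up to time $t-d_{q+1}$. The usual mollifier estimates give $\|z_q\|_{C^2}\le\ell_q$ and
\begin{equation}\label{noise}
\|z_{q+1}-z_q\|_{C^2}+d_{q+1}\|\partial_tz_{q+1}\|_{C^2}+d_q\|\partial_tz_q\|_{C^2}+d_q^2\|\partial_t^2z_q\|_{C^2}\lesssim\delta^q\ell_q .
\end{equation}

The last parameter is an integer $M\ge\max\{K,1/T\}$, chosen in Step 1 below. The amplitude of step $q$ is the adapted $C^1$ process $a_q$ defined by
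\[
a_q(t)=\sigma^qA_q(t),\qquad \frac1{A_q(t)}=\frac1{d_{q+1}}\int_{t-d_{q+1}}^t\frac{dr}{M\ell(r)} .
\]
Since $\ell$ is nondecreasing, and $|(\mu_q/a_q)'|=d_q|(1/A_q)'|\le K\sigma/M\le1$, we have
\begin{equation}\label{amp}
M\ell_q\le A_q\le A_{q+1}\le M\ell,\qquad 0\le a_q'\le a_q^2/\mu_q,\qquad A_q(t)=ML\ \text{ for }t\le\st .
\end{equation}

\subsection{The induction scheme}

\begin{defn}
A \emph{relaxed flow of level $q$} is an adapted tuple $U=(u,S,e,F)$ of $C^1$ fields on $[-d_q,\infty)\times\T^3$, with $u,F$ vectors, $S$ a symmetric matrix and $e$ a scalar, such that
\begin{align}
\partial_tu+\dvg S&=\partial_tz_q,\qquad \dvg u=0&&\text{for all }t,\label{mom}\\
\partial_te+\dvg F&=u\cdot\partial_tz_q-E'&&\text{for }t\le\st.\label{en}
\end{align}
Its \emph{pressure} $p$, \emph{Reynolds stress} $R$ and \emph{current} $\phi$ are defined by
\begin{equation}\label{def:err}
S=u\otimes u+p\,\Id+R,\qquad e=\tfrac12|u|^2+\tfrac12\Tr R,\qquad F=(e+p)u+Ru+\phi ,
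\end{equation}
or equivalently by
\begin{equation}\label{def:err2}
p=\tfrac13(\Tr S-2e),\qquad R=S-u\otimes u-p\,\Id,\qquad \phi=F-eu-Su+|u|^2u .
\end{equation}
\end{defn}

We will start from the relaxed flow
\begin{equation}\label{init}
U_{q_0}=\big(z_{q_0},\,0,\,\tfrac12|z_{q_0}|^2-E,\,0\big).
\end{equation}
Given a relaxed flow $U_q$, we measure the variation of a field $f$ across a cell by the pointwise quantity
\[
[f]_q=\mu_q\big(|\nabla f|+a_q^{-1}|D_qf|\big),\qquad D_q=\partial_t+u_q\cdot\nabla .
\]
Note that $\mu_q/a_q=d_q/A_q\le d_{q+1}$. Hence, if $|u_q|\le A_q$,
\begin{equation}\label{crude}
[f]_q\le2d_q|\nabla f|+d_{q+1}|\partial_tf| .
\end{equation}

\begin{lemma}\label{lem:iter}
Let $N$ be large, $q\ge q_0$, and let $U_q$ be a relaxed flow of level $q$ that satisfies, at every point,
\begin{gather}
|u_q|\le(1-2^{-q})A_q,\qquad |p_q|\le(1-2^{-q})A_q^2,\label{H1}\\
|R_q|\le\eps a_q^2,\qquad |\phi_q|\le\eps a_q^3,\label{H2}\\
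\mu_q|\nabla u_q|\le\eps\delta a_q,\qquad [p_q]_q+[R_q]_q\le\eps\delta a_q^2,\qquad [\phi_q]_q\le\eps\delta a_q^3 .\label{H3}
\end{gather}
Then there is a relaxed flow $U_{q+1}$ of level $q+1$ that satisfies \eqref{H1}--\eqref{H3} with $q+1$ in place of $q$, and
\begin{equation}\label{incr}
|u_{q+1}-u_q|+\lambda_q^{-1}|\nabla(u_{q+1}-u_q)|\lesssim a_q,\qquad
|p_{q+1}-p_q|+\lambda_q^{-1}|\nabla(p_{q+1}-p_q)|\lesssim a_q^2 .
\end{equation}
The value $U_{q+1}(t)$ is determined by $U_q$ and $z$ up to time $t$.

If $q=q_0$ and $U_q$ is given by \eqref{init}, there are two such flows $U_{q+1}^\pm$, equal for $t\le0$, with the following property. Let $a_*=ML\sigma^{q_0}$. For a deterministic time $t_*\in(0,T]$ and a deterministic field $w_*$,
\begin{equation}\label{bif}
\|w_*\|_{L^2}\ge a_*,\qquad |u_{q+1}^\pm(t_*)\mp w_*|\lesssim\delta a_*\quad\text{on }\{\st=T\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
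\emph{Step 1: The first flow.} Let $q=q_0$. The flow \eqref{init} has
\[
p_q=\tfrac13(2E-|z_q|^2),\qquad R_q=-z_q\otimes z_q-p_q\Id,\qquad \phi_q=(\tfrac12|z_q|^2+E)z_q .
\]
By \eqref{noise} and \eqref{crude}, $|z_q|+[z_q]_q+|E|+[E]_q\lesssim\ell_q$, and $1\le\ell_q\le A_q/M$. Hence $|f|+[f]_q\lesssim(A_q/M)^r$, with $r=1$ for $f=u_q$, $r=2$ for $f=p_q,R_q$, and $r=3$ for $f=\phi_q$. Thus \eqref{H1}--\eqref{H3} hold once $M$ is large in terms of $n$, $N$ and $q_0$.

\emph{Step 2: Convergence.} Apply Lemma~\ref{lem:iter} repeatedly. By \eqref{incr}, \eqref{amp} and interpolation,
\[
\|u_{q+1}-u_q\|_{C^\alpha}+\|p_{q+1}-p_q\|_{C^{2\alpha}}^{1/2}\lesssim a_q\lambda_q^\alpha\le M\ell(t)\,\delta^{-\alpha}(\sigma K^\alpha)^q .
\]
So $u_q\to u$ in $C^\alpha$ and $p_q\to p$ in $C^{2\alpha}$, locally uniformly in $t\ge0$. The limits are continuous and adapted, hence progressively measurable. Moreover $R_q,\phi_q\to0$ by \eqref{H2}, and $z_q\to z$ in $C^2$, again locally uniformly in time. Therefore
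\[
S_q\to S=u\otimes u+p\,\Id,\qquad e_q\to e=\tfrac12|u|^2,\qquad F_q\to F=(\tfrac12|u|^2+p)u .
\]
By \eqref{mom}, $\dvg u=0$ and $v=u-z$ satisfies $\partial_tv+\dvg S=0$ on $[0,\infty)$. This is \eqref{SE}.

\emph{Step 3: The energy balance.} Let $v_q=u_q-z_q$. By \eqref{mom},
$u_q\cdot\partial_tz_q=\partial_t(v_q\cdot z_q+\frac12|z_q|^2)+z_q\cdot\dvg S_q$.
Insert this in \eqref{en}, test with $\varphi\in C^\infty(\T^3)$ and let $q\to\infty$. For $0\le t\le\st$ we get
\[
\big\langle e+E-v\cdot z-\tfrac12|z|^2,\varphi\big\rangle\Big|_0^t=\int_0^t\big(\langle F,\nabla\varphi\rangle-\langle S,\nabla(\varphi z)\rangle\big)\,dr .
\]
The process $v$ is $C^1$ in time with values in $H^{-1}$, so It\^o's formula gives
\[
\big\langle v\cdot z+\tfrac12|z|^2,\varphi\big\rangle\Big|_0^t=\int_0^t\big(\langle S,\nabla(\varphi z)\rangle+\langle\mathfrak q,\varphi\rangle\big)\,dr+\int_0^t\langle\varphi u,dz\rangle .
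\]
The sum of the two identities is \eqref{LEE}.

\emph{Step 4: Non-uniqueness in law.} Continue the iteration from each of $U^\pm_{q_0+1}$. All iterates of the two sequences agree for $t\le0$, where they are deterministic. So the limits $(u^\pm,p^\pm)$ have the same deterministic initial value. On $\{\st=T\}$, the bounds \eqref{bif} and \eqref{incr} give $|u^\pm(t_*)\mp w_*|\lesssim\sigma a_*$, whence $\pm\langle u^\pm(t_*),w_*\rangle>0$ for large $N$. This event has probability greater than $1/2$, so $u^+(t_*)$ and $u^-(t_*)$ have different laws.
\end{proof}

\section{Construction of the velocity perturbation}\label{sec:velocity}

The rest of the paper proves Lemma~\ref{lem:iter}. We drop the index $q$, except from $z_q$, $d_q$ and $\ell_q$. For a $C^1$ field $f$ and a positive function $b(t)$, we write
\[
f=O(b)\qquad\text{if}\qquad |f|+\delta[f]=|f|+\lambda^{-1}\big(|\nabla f|+a^{-1}|Df|\big)\lesssim b .
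\]
Thus $O$ \emph{controls first derivatives as well as size}. By the product rule, $O(b)\,O(b')=O(bb')$.

Equation \eqref{mom} reads $Du=\partial_tz_q-\nabla p-\dvg R$. By \eqref{noise} and \eqref{q0}, $\mu a^{-1}|\partial_tz_q|\lesssim\delta^q\le\eps\delta a$. Together with \eqref{H3}, this gives
\begin{equation}\label{accel}
[u]\lesssim\eps\delta a .
\end{equation}
It is this bound on the acceleration that lets the cells move along straight lines.

\subsection{Mikado flows}
Let $\Xi$ be the set of the twelve vectors $\xi\in\Z^3$ with $|\xi|^2=2$.

\begin{lemma}\label{lem:geom}
There are smooth functions $\Gamma_\xi(R,\phi)$, $\xi\in\Xi$, defined for all small symmetric matrices $R$ and small vectors $\phi$, such that
\[
\sum_\xi\Gamma_\xi^2\,\xi\otimes\xi=\Id+R,\qquad \sum_\xi\Gamma_\xi^3\,\xi=\phi .
\]
\end{lemma}

\begin{proof}
The map $(\gamma_\xi)_\xi\mapsto(\sum\gamma_\xi^2\,\xi\otimes\xi,\sum\gamma_\xi^3\,\xi)$ sends the point $\gamma_\xi\equiv8^{-1/2}$ to $(\Id,0)$. Its differential there is onto. Indeed, variations even in $\xi$ change only the first component, odd ones change only the second, the matrices $\xi\otimes\xi$ span the symmetric matrices, and the vectors $\xi$ span $\R^3$. So the map has a smooth local right inverse.
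\end{proof}

For $\xi,\xi'\in\Xi$, the image of $\R\xi+\R\xi'$ in $\T^3$ is a compact null set. Fix $\eta>0$ so small that the closed $3\eta$-neighbourhood of each of these sets has measure less than $10^{-5}$.

For each $\xi$ choose $\psi_\xi\in C^\infty(\T^3)$, supported within distance $\eta$ of the closed line $\R\xi\subset\T^3$, with
\[
\partial_\xi\psi_\xi=0,\qquad \int\psi_\xi=0,\qquad \int\psi_\xi^2=\int\psi_\xi^3=1 .
\]
The last condition can be met because the functions satisfying the others form a connected set, on which $\int\psi^3$ is odd and unbounded. For $r=1,2,3$, let $\Psi_{\xi,r}$ be the mean-zero solution of $\Delta\Psi_{\xi,r}=\psi_\xi^r-\int\psi_\xi^r$. Then $\partial_\xi\Psi_{\xi,r}=0$. All these functions are independent of the parameters.

\subsection{Cells and partitions of unity}
Define a clock $s$ and stopping times $t_m$ by
\[
s(t)=\int_{-d_q}^t\frac{a(r)}{\mu}\,dr,\qquad s(t_m)=m,\qquad m=0,1,2,\dots
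\]
By \eqref{amp}, $0\le s''\le(a/\mu)^2$ and $0\le(\log a)'\le s'$. So $a(t)$ is comparable to $a(t_m)$ on $[t_m,t_{m+2}]$, and $t_{m+2}-t_m\le2\mu/a(t_m)$. Also $s\ge1$ for $t\ge-d_{q+1}$.

For $j\in\Z^3$ let $x_j=\mu j$, and let $c_{mj},p_{mj},R_{mj},\phi_{mj}$ be the values of $u,p,R,\phi$ at $(t_m,x_j)$. The corresponding \emph{cell} is
\[
\cell_{mj}=\{(t,x):t_m\le t\le t_{m+2},\ |x-X_{mj}(t)|\le2\mu\},\qquad X_{mj}(t)=x_j+(t-t_m)c_{mj}.
\]
Since $\mu^{-1}$ is an integer, we identify the indices $j$ modulo $\mu^{-1}\Z^3$ and regard the cells as subsets of $\R\times\T^3$.

Fix $\theta\in C_c^\infty((-1,1))$ with $\theta\ge0$ and $\sum_{i\in\Z}\theta(\cdot-i)^2=1$. Let $\beta=1/\sum_{i\in\Z}\theta(\cdot-i)^3$, a smooth periodic function. With the cell coordinates $y=\big(s(t)-m-1,\,\mu^{-1}(x-X_{mj}(t))\big)\in\R^4$, set
\[
\chi_{mj}=\prod_{i=1}^4\theta(y_i),\qquad \beta_{mj}=\prod_{i=1}^4\beta(y_i),\qquad \rho(t)=\sum_{m\ge0}a(t_m)^2\,\theta(s(t)-m-1)^2 .
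\]
The cutoff $\chi_{mj}$ is supported in $\cell_{mj}$. By \eqref{amp}, $\rho$ is constant on $[-d_{q+1},\st]$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item For $t\in[t_m,t_{m+2}]$ and $x\in\T^3$, at most $13^3$ indices $j$ satisfy $|x-X_{mj}(t)|\le5\mu$. In particular, the cells have bounded overlap.
\item On $\cell_{mj}$ we have $|u-c_{mj}|\lesssim\eps\delta a$, and
\[
u-c_{mj}=O(\delta a),\quad p-p_{mj}=O(\delta a^2),\quad R-R_{mj}=O(\delta a^2),\quad \phi-\phi_{mj}=O(\delta a^3).
\]
\item For $t\ge-d_{q+1}$,
\[
\sum_{m,j}\chi_{mj}^2=1+O(\delta),\qquad \sum_{m,j}\beta_{mj}\chi_{mj}^3=1+O(\delta),\qquad \sum_{m,j}a(t_m)^2\chi_{mj}^2=\rho+O(\delta a^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lift everything to $\R^3$. Let $t\in[t_m,t_{m+2}]$, and let $\bar x$ be the position at time $t_m$ of the trajectory of $u$ through $(t,x)$. If $[f]\le b$ during $[t_m,t_{m+2}]$, then $f$ varies by at most $\int b\,s'\le2b$ along this trajectory. Taking $f=u$ and using \eqref{accel}, we find $|x-\bar x-(t-t_m)u(t_m,\bar x)|\lesssim\eps\delta\mu$. By \eqref{H3}, $(t-t_m)|u(t_m,\bar x)-c_{mj}|\le2\eps\delta|\bar x-x_j|$. Hence, for every $j$,
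\begin{equation}\label{straight}
\big|(x-X_{mj}(t))-(\bar x-x_j)\big|\lesssim\eps\delta\,(\mu+|\bar x-x_j|).
\end{equation}
For large $N$, the inequality $|x-X_{mj}(t)|\le5\mu$ therefore forces $|\bar x-x_j|\le6\mu$. This proves (1).

On $\cell_{mj}$, passing from $(t,x)$ to $(t_m,\bar x)$ and then to $(t_m,x_j)$ gives $|f(t,x)-f(t_m,x_j)|\le8b$. So (2) follows from \eqref{H3} and \eqref{accel}.

For (3), replace $x-X_{mj}(t)$ by $\bar x-x_j$ in the cell coordinates. By \eqref{straight}, this changes boundedly many of the terms $\chi_{mj}^2$ and $\beta_{mj}\chi_{mj}^3$, each by $\lesssim\delta$. Their sums over $j$ become exactly $\theta^2$ and $\beta\theta^3$, evaluated at $s-m-1$. Summing over $m$ bounds the size of the three remainders. Their derivatives need no cancellation: since $|u-c_{mj}|\lesssim a$ on the cell, any fixed smooth function $f$ of $y$ satisfies $\delta[f]\lesssim\delta$ there.
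\end{proof}

\subsection{Choice of the shifts}
Each cell carries twelve pipes, indexed by $I=(m,j,\xi)$. We write $\cell_I,c_I,p_I,X_I$ for the objects attached to $(m,j)$. Given a shift $b_I\in\T^3$, put
\[
Y_I=\lambda\big(x-(t-t_m)c_I\big)-b_I,\qquad \psi_I=\psi_\xi(Y_I).
\]
These are well defined on $\T^3$ because $\lambda$ is an integer.

\begin{lemma}\label{lem:shifts}
There are $\FF_{t_m}$-measurable shifts $b_I$ such that the functions $\chi_{mj}\psi_I$ have pairwise products equal to zero.
\end{lemma}

\begin{proof}
If $\psi_I(t,x)\ne0$, then $\lambda x$ is within $\eta$ of the closed line $\Lambda_I(t)=\R\xi+b_I+\lambda(t-t_m)c_I$. Order the indices by increasing $m$, and in a fixed way for each $m$. Call an earlier index $J=(m',j',\xi')$ a \emph{neighbour} of $I$ if $m'\ge m-1$ and $|X_J(t_m)-x_j|\le5\mu$. By Lemma~\ref{lem:cells}(1), $I$ has at most $24\cdot13^3<10^5$ neighbours.

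We require the distance between $\Lambda_I(t_m)$ and $\Lambda_J(t_m)$ to exceed $3\eta$ for each neighbour $J$. By the choice of $\eta$, each neighbour excludes a closed set of shifts of measure less than $10^{-5}$. The admissible shifts thus form a nonempty open set. Let $b_I$ be the first of them in a fixed dense sequence. This choice uses only information available at time $t_m$.

Suppose that the cutoffs of $I$ and of an earlier $J$ are both nonzero at $(t,x)$. Then $m'\ge m-1$, and Lemma~\ref{lem:cells}(2) at this point gives $|c_I-c_J|\lesssim\eps\delta a$. Hence
\[
(t-t_m)|c_I-c_J|\lesssim\eps\delta\mu=\eps/\lambda .
\]
For large $N$ this has two consequences. First, $J$ is a neighbour of $I$, since $|X_I(t)-X_J(t)|\le4\mu$. Second, the two lines have moved by less than $\eta$ relative to each other since time $t_m$. They are still more than $2\eta$ apart, so $\psi_I\psi_J=0$ at $(t,x)$.
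\end{proof}

\subsection{Amplitudes and building blocks}
By \eqref{H2} and Lemma~\ref{lem:geom}, for large $N$ we may define
\[
\gamma_I=a(t_m)\,\chi_{mj}\,\Gamma_\xi\big(a(t_m)^{-2}R_{mj},\ a(t_m)^{-3}\beta_{mj}\phi_{mj}\big).
\]
Then
\begin{equation}\label{moments}
\sum_\xi\gamma_I^2\,\xi\otimes\xi=\chi_{mj}^2\big(a(t_m)^2\Id+R_{mj}\big),\qquad \sum_\xi\gamma_I^3\,\xi=\beta_{mj}\chi_{mj}^3\,\phi_{mj}.
\end{equation}
Since $R=O(a^2)$ and $\phi=O(a^3)$, Lemma~\ref{lem:cells} gives, for $t\ge-d_{q+1}$,
\begin{equation}\label{cancel}
\sum_I\gamma_I^2\,\xi\otimes\xi=\rho\,\Id+R+O(\delta a^2),\qquad \sum_I\gamma_I^3\,\xi=\phi+O(\delta a^3).
\end{equation}

Let $D_I=\partial_t+c_I\cdot\nabla$. From the three scalar potentials $g_r=\lambda^{-2}\gamma_I^r\,\Psi_{\xi,r}(Y_I)$, $r=1,2,3$, we define
\begin{equation}\label{blocks}
\begin{aligned}
w_I&=\xi\,\Delta g_1-\nabla\partial_\xi g_1,\\
B_I&=\xi\odot\nabla g_1-2\,\partial_\xi g_1\,\Id,\\
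S_I&=\xi\otimes\xi\,\Delta g_2-\xi\odot\nabla\partial_\xi g_2+\partial_\xi^2g_2\,\Id-D_IB_I,\\
e_I&=\Delta g_2,\\
F_I&=\xi\,\Delta g_3-\nabla\partial_\xi g_3-\nabla D_Ig_2+p_Iw_I .
\end{aligned}
\end{equation}
These fields are supported in $\cell_I$. They are $C^1$, because $s$ is $C^2$. They are adapted, because they vanish before $t_m$ and depend only on the clock and on $\FF_{t_m}$-measurable data. The velocity perturbation is $w=\sum_Iw_I$, and we also set $B=\sum_IB_I$.

\begin{prop}\label{prop:blocks}
The fields \eqref{blocks} satisfy
\begin{equation}\label{linear}
w_I=\dvg B_I,\qquad \dvg w_I=0,\qquad D_Iw_I+\dvg S_I=0,\qquad D_Ie_I+\dvg F_I=0 .
\end{equation}
Moreover $B_I=O(a/\lambda)$, $\gamma_I=O(a)$, $\psi_I=O(1)$ on $\cell_I$, and
\begin{equation}\label{leading}
\begin{aligned}
w_I&=\gamma_I\psi_I\,\xi+O(\delta a),&\qquad S_I&=\gamma_I^2(\psi_I^2-1)\,\xi\otimes\xi+O(\delta a^2),\\
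e_I&=\gamma_I^2(\psi_I^2-1)+O(\delta a^2),&\qquad F_I&=\gamma_I^3(\psi_I^3-1)\,\xi+p\,w_I+O(\delta a^3).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
All the operators have constant coefficients and commute. For any $g$ we have
\[
\dvg(\xi\odot\nabla g)=\xi\Delta g+\nabla\partial_\xi g,\qquad \dvg(\xi\Delta g-\nabla\partial_\xi g)=0 .
\]
This gives the first, second and fourth identities. It also shows that the first three terms of $S_I$ have total divergence
$\xi\Delta\partial_\xi g_2-(\xi\Delta\partial_\xi g_2+\nabla\partial_\xi^2g_2)+\nabla\partial_\xi^2g_2=0$, which gives the third.

For the estimates, $\gamma_I/a(t_m)$ is a function of the cell coordinates $y$ with bounded derivatives, and $D_Iy=(s',0)$. The bounds on $s'$ and $s''$ yield
\[
|\nabla^kD_I^i\gamma_I^r|\lesssim a^{r+i}\mu^{-k-i}\qquad(k\le3,\ i\le2).
\]
The fast factor $\Psi_{\xi,r}(Y_I)$ is annihilated by $\partial_\xi$ and by $D_I$. So, in a derivative of $g_r$, a gradient falling on the fast factor costs $\lambda$. A gradient falling on $\gamma_I^r$, a derivative $\partial_\xi$, or a derivative $a^{-1}D_I$ costs only $\mu^{-1}=\delta\lambda$. The leading terms in \eqref{leading} arise when $\Delta$ falls entirely on the fast factor. Every other term in $w_I$, $S_I$, $e_I$ and $F_I-p_Iw_I$ gains a factor $\delta$.

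One further derivative $\nabla$ or $a^{-1}D$ costs at most $\lambda$, since $D=D_I+(u-c_I)\cdot\nabla$ and $|u-c_I|\lesssim a$ on $\cell_I$. So all these bounds hold in the sense of $O$. Finally, $(p_I-p)w_I=O(\delta a^3)$ by Lemma~\ref{lem:cells}(2).
\end{proof}

\section{Construction of the new Reynolds stress, pressure and current}\label{sec:errors}

From now on $t\ge-d_{q+1}$.

\subsection{Galilean transformations}
We add to our tuples a scalar first entry $\nu$, the mass. For $c\in\R^3$, define the linear map
\begin{multline*}
\G_c(\nu,u,S,e,F)=\big(\nu,\ \ u+\nu c,\ \ S+c\odot u+\nu c\otimes c,\ \ e+c\cdot u+\tfrac12\nu|c|^2,\\
F+Sc+(e+c\cdot u)c+\tfrac12|c|^2(u+\nu c)\big).
\end{multline*}
It sends the tuple $(1,v,v\otimes v,\frac12|v|^2,\frac12|v|^2v)$ to the same tuple with $v+c$ in place of $v$. The identity $\G_c\G_{c'}=\G_{c+c'}$ holds on these tuples and on $(0,0,0,1,0)$. Together they span the whole space, so the identity holds in general. The definition \eqref{def:err} says that
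\begin{equation}\label{frame}
(1,u,S,e,F)=\G_u\big(1,0,p\,\Id+R,\tfrac12\Tr R,\phi\big).
\end{equation}

Define $\tilde U=(\tilde u,\tilde S,\tilde e,\tilde F)$ by
\begin{equation}\label{tildeU}
(1,\tilde U)=(1,U)+\G_u\big(0,0,\rho\,\Id,\tfrac32\rho,0\big)+\sum_I\G_{c_I}(0,w_I,S_I,e_I,F_I).
\end{equation}
In particular $\tilde u=u+w$. The middle term is $(0,0,\rho\,\Id,\frac32\rho,\frac52\rho u)$. It does not affect \eqref{mom}, and it does not affect \eqref{en} for $t\le\st$, where $\rho$ is constant. Each term $(0,w_I,\hat S,\hat e,\hat F)$ of the last sum satisfies, by \eqref{linear},
\begin{align*}
\partial_tw_I+\dvg\hat S&=D_Iw_I+\dvg S_I=0,\\
\partial_t\hat e+\dvg\hat F&=D_Ie_I+\dvg F_I+c_I\cdot(D_Iw_I+\dvg S_I)=0 .
\end{align*}
Therefore $\dvg\tilde u=0$, and
\begin{equation}\label{tildeeq}
\partial_t\tilde u+\dvg\tilde S=\partial_tz_q\quad\text{for all }t,\qquad
\partial_t\tilde e+\dvg\tilde F=u\cdot\partial_tz_q-E'\quad\text{for }t\le\st .
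\end{equation}

\subsection{Estimates on the errors}
Let $\tilde p,\tilde R,\tilde\phi$ be obtained from $\tilde U$ by \eqref{def:err2}.

\begin{prop}\label{prop:errors}
We have $w=O(a)$, $\tilde p-p=O(\delta a^2)$, $\tilde R=O(\delta a^2)$ and $\tilde\phi=O(\delta a^3)$.
\end{prop}

\begin{proof}
By \eqref{leading} and bounded overlap, $w=\sum\gamma_I\psi_I\xi+O(\delta a)=O(a)$. The pipes are disjoint by Lemma~\ref{lem:shifts}, and $|\xi|^2=2$. Hence
\[
w\otimes w=\sum_I\gamma_I^2\psi_I^2\,\xi\otimes\xi+O(\delta a^2),\qquad \tfrac12|w|^2w=\sum_I\gamma_I^3\psi_I^3\,\xi+O(\delta a^3).
\]
Combining this with \eqref{leading} and \eqref{cancel}, we get
\begin{equation}\label{sums}
\begin{aligned}
\textstyle\sum_IS_I&=w\otimes w-\rho\,\Id-R+O(\delta a^2),\\
\textstyle\sum_Ie_I&=\tfrac12|w|^2-\tfrac32\rho-\tfrac12\Tr R+O(\delta a^2),\\
\textstyle\sum_IF_I&=\tfrac12|w|^2w-\phi+pw+O(\delta a^3).
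\end{aligned}
\end{equation}
Now apply $\G_{-u}$ to \eqref{tildeU} at each point, and use \eqref{frame} for $U$ and for $\tilde U$:
\[
\G_w\big(1,0,\tilde p\,\Id+\tilde R,\tfrac12\Tr\tilde R,\tilde\phi\big)
=\big(1,0,(p+\rho)\Id+R,\tfrac12\Tr R+\tfrac32\rho,\phi\big)+\sum_I\G_{c_I-u}(0,w_I,S_I,e_I,F_I).
\]
On $\cell_I$ we have $c_I-u=O(\delta a)$, $w_I=O(a)$ and $S_I,e_I=O(a^2)$. So $\G_{c_I-u}$ changes $S_I$ and $e_I$ by $O(\delta a^2)$, and $F_I$ by $O(\delta a^3)$. In view of \eqref{sums}, the last three components of the identity reduce to
\begin{gather*}
(\tilde p-p)\Id+\tilde R=O(\delta a^2),\qquad \Tr\tilde R=O(\delta a^2),\\
\tilde\phi+\big(\tilde p-p+\tfrac12\Tr\tilde R\big)w+\tilde Rw=O(\delta a^3).
\end{gather*}
The first two relations bound $\tilde p-p$ and $\tilde R$. The third then bounds $\tilde\phi$.
\end{proof}

\section{Update of the noise and proof of the iteration lemma}\label{sec:noise}

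\subsection{The new relaxed flow}
It remains to replace $z_q$ by $z_{q+1}$, and to account for the work $w\cdot\partial_tz_q$ that is missing from \eqref{tildeeq}. Let $\zeta=z_{q+1}-z_q$. Let $\bar z_q$ and $\bar\zeta$ be defined like $z_q$ and $\zeta$, but from the stopped path $z(\cdot\wedge\st)$. They agree with $z_q$ and $\zeta$ for $t\le\st$, and the stopped path obeys \eqref{noise} with $L$ in place of $\ell_q$. Put
\[
H=\tilde S:\nabla\bar\zeta+B:\nabla\partial_t\bar z_q,\qquad h(t,x)=-\int_0^tH(r,x)\,dr .
\]
The function $H$ vanishes for $t\notin[0,T+2]$, and $h$ is $C^1$. We define
\begin{equation}\label{newflow}
\begin{aligned}
u_{q+1}&=\tilde u+\zeta,&\qquad S_{q+1}&=\tilde S,\\
e_{q+1}&=\tilde e+\tilde u\cdot\zeta+\tfrac12|\zeta|^2+h,&\qquad F_{q+1}&=\tilde F+\tilde S\zeta+B\,\partial_tz_q .
\end{aligned}
\end{equation}
Then \eqref{mom} holds at level $q+1$. For $t\le\st$, the equations \eqref{tildeeq} and $\dvg B=w$ give
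\begin{align*}
\partial_te_{q+1}+\dvg F_{q+1}
&=u\cdot\partial_tz_q-E'+\zeta\cdot(\partial_t\tilde u+\dvg\tilde S)+u_{q+1}\cdot\partial_t\zeta+w\cdot\partial_tz_q+H+\partial_th\\
&=(u+\zeta+w)\cdot\partial_tz_q+u_{q+1}\cdot\partial_t\zeta-E'\\
&=u_{q+1}\cdot\partial_tz_{q+1}-E' .
\end{align*}
So $U_{q+1}$ is a relaxed flow of level $q+1$. By construction, $U_{q+1}(t)$ depends only on $U_q$ and $z$ up to time $t$.

\begin{prop}\label{prop:new}
We have $u_{q+1}-u=O(a)$, $p_{q+1}-p=O(\delta a^2)$, $R_{q+1}=O(\delta a^2)$ and $\phi_{q+1}=O(\delta a^3)$.
\end{prop}

\begin{proof}
Let $\tau=\delta\sigma^{3q}$, so that $\tau A^r\le\delta a^r$ for $r=1,2,3$. By \eqref{H1}, \eqref{accel} and Proposition~\ref{prop:errors}, $\tilde u=O(A)$ and $\tilde e=O(A^2)$. Since $a/\lambda\le d_qA$, we have $B=O(d_qA)$. From \eqref{noise}, \eqref{crude} and \eqref{q0} we get $\zeta=O(\tau A)$ and $\partial_tz_q=O(\tau A/d_q)$. Thus $B\,\partial_tz_q=O(\tau A^2)$.

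To estimate $h$, note that $\lambda a=A/(\delta d_q)$. By \eqref{H1}, \eqref{H3} and Proposition~\ref{prop:errors}, the matrix $\tilde S=\tilde u\otimes\tilde u+\tilde p\,\Id+\tilde R$ satisfies $|\tilde S|\lesssim A^2$ and $|\nabla\tilde S|\lesssim A\lambda a$. Also $|B|\lesssim d_qA$ and $|\nabla B|\lesssim A$. With \eqref{noise} for the stopped path, these bounds give
\[
|H|+\delta d_q|\nabla H|\lesssim L\delta^qA^2 .
\]
Integrate in time, using that $A$ is nondecreasing and that $H$ is supported in $[0,T+2]$. By \eqref{q0},
\[
|h|+|\partial_th|+\delta d_q|\nabla h|\lesssim(T+2)L\delta^qA^2\le\tau A^2 .
\]
So $h=O(\tau A^2)$ by \eqref{crude}, and therefore $e_{q+1}-\tilde e=O(\tau A^2)$. Finally, \eqref{def:err2} and \eqref{newflow} give
\begin{align*}
p_{q+1}-\tilde p&=-\tfrac23(e_{q+1}-\tilde e)=O(\tau A^2),\\
R_{q+1}-\tilde R&=-\tilde u\odot\zeta-\zeta\otimes\zeta-(p_{q+1}-\tilde p)\Id=O(\tau A^2),\\
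\phi_{q+1}-\tilde\phi&=B\,\partial_tz_q-(e_{q+1}u_{q+1}-\tilde e\tilde u)+(|u_{q+1}|^2u_{q+1}-|\tilde u|^2\tilde u)=O(\tau A^3).
\end{align*}
The claim now follows from Proposition~\ref{prop:errors}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:iter}: the inductive bounds}
Proposition~\ref{prop:new} contains \eqref{incr}. In particular $|u_{q+1}-u|\le2^{-q-1}A$ and $|p_{q+1}-p|\le2^{-q-1}A^2$ for large $N$. Since $A\le A_{q+1}$, this gives \eqref{H1} at level $q+1$.

For the other bounds we use \eqref{param} and the inequality $a\le a_{q+1}/\sigma$. First,
\begin{gather*}
|R_{q+1}|\lesssim\delta\sigma^{-2}a_{q+1}^2\le N^{-1}a_{q+1}^2,\qquad
|\phi_{q+1}|\lesssim\delta\sigma^{-3}a_{q+1}^3=N^{-1}a_{q+1}^3,\\
\mu_{q+1}|\nabla u_{q+1}|\lesssim\frac{a}{K\delta}\le\frac{a_{q+1}}{K\sigma\delta}=N^{-1}\delta a_{q+1}.
\end{gather*}
Next, $D_{q+1}=D+(u_{q+1}-u)\cdot\nabla$ and $|u_{q+1}-u|\lesssim a$. Hence $[f]_{q+1}\lesssim[f]/(K\sigma)$ for every $f$. Proposition~\ref{prop:new} and \eqref{H3} give $[p_{q+1}]+[R_{q+1}]\lesssim a^2$ and $[\phi_{q+1}]\lesssim a^3$. Therefore
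\[
[p_{q+1}]_{q+1}+[R_{q+1}]_{q+1}\lesssim\frac{a_{q+1}^2}{K\sigma^3}\le N^{-2}\delta a_{q+1}^2,\qquad
[\phi_{q+1}]_{q+1}\lesssim\frac{a_{q+1}^3}{K\sigma^4}=N^{-2}\delta a_{q+1}^3 .
\]
Since $\eps=N^{-1/2}$, the bounds \eqref{H2} and \eqref{H3} hold at level $q+1$ once $N$ exceeds an absolute constant.

\subsection{Proof of Lemma~\ref{lem:iter}: the bifurcation}
Let $q=q_0$ and let $U$ be the flow \eqref{init}. For $t\le\st$ we have $a=a_*$ and $s(t)=ML(1+t/d_q)$. So the integer $m_*=ML$ satisfies $t_{m_*}=0$. As $\phi(0)=0$, the frozen currents $\phi_{m_*j}$ vanish. The identities \eqref{moments} therefore survive if we replace $\gamma_I$ by $-\gamma_I$ for all $I$ with $m=m_*$. Every later argument survives too, since it uses only \eqref{moments} and the supports and derivative bounds of the $\gamma_I$. Let $U^+_{q+1}$ be the original flow and $U^-_{q+1}$ the modified one. They agree for $t\le0$.

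Put $t_*=d_q/(ML)\le T$ and work on $\{\st=T\}$. Then $s(t_*)=m_*+1$, so only the cells with $m=m_*$ contribute at time $t_*$. Their frozen data and shifts are determined at time $0$ and are deterministic. Since $w_I$ is linear in $\gamma_I$, the two perturbations at time $t_*$ are $\pm w_*$ for a deterministic field $w_*$. Moreover $z_q(t_*)=0$, because $t_*\le d_q$. Hence $u^\pm_{q+1}(t_*)=\pm w_*+\zeta(t_*)$, and $|\zeta(t_*)|\lesssim\delta a_*$.

Finally, integrate the second line of \eqref{sums} over $\T^3$ at time $t_*$. We have $\int e_I=0$, $\rho=a_*^2$ and $|R|\le\eps a_*^2$, so
\[
\big|\,\|w_*\|_{L^2}^2-3a_*^2\,\big|\lesssim\eps a_*^2 .
\]
This proves \eqref{bif} and completes the proof of Lemma~\ref{lem:iter}.\qed

\begin{thebibliography}{HZZ22}

\bibitem[CZ26]{CZ26} G.~Chen and W.~Zhong, \emph{Dissipative weak solutions to the three-dimensional stochastic Euler equations}, arXiv:2610.36819.

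\bibitem[DaS17]{DaS17} S.~Daneri and L.~Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{224} (2017).

\bibitem[DK22]{DK22} C.~De Lellis and H.~Kwon, \emph{On nonuniqueness of H\"older continuous globally dissipative Euler flows}, Anal. PDE \textbf{15} (2022); arXiv:2006.06482.

\bibitem[DS09]{DS09} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. \textbf{170} (2009).

\bibitem[DS10]{DS10} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{195} (2010).

\bibitem[DS13]{DS13} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013).

\bibitem[DR00]{DR00} J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity \textbf{13} (2000).

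\bibitem[GK25]{GK25} B.~Gebhard and J.~J. Kolumb\'an, \emph{The Rayleigh--Taylor instability with local energy dissipation}, arXiv:2505.03278.

\bibitem[GKN]{GKN} V.~Giri, H.~Kwon and M.~Novack, \emph{The $L^3$-based strong Onsager theorem}, arXiv:2305.18509.

\bibitem[HLP24]{HLP24} M.~Hofmanov\'a, T.~Lange and U.~Pappalettera, \emph{Global existence and non-uniqueness of 3D Euler equations perturbed by transport noise}, Probab. Theory Related Fields \textbf{188} (2024).

\bibitem[HZZ22]{HZZ22} M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{On ill- and well-posedness of dissipative martingale solutions to stochastic 3D Euler equations}, Comm. Pure Appl. Math. \textbf{75} (2022).

\bibitem[Is22]{Is22} P.~Isett, \emph{Nonuniqueness and existence of continuous, globally dissipative Euler flows}, Arch. Ration. Mech. Anal. \textbf{244} (2022).

\bibitem[IO16]{IO16} P.~Isett and S.-J. Oh, \emph{On nonperiodic Euler flows with H\"older regularity}, Arch. Ration. Mech. Anal. \textbf{221} (2016).

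\bibitem[LLZ25]{LLZ25} H.~L\"u, L.~L\"u and R.~Zhu, \emph{A proof of Onsager's conjecture for the stochastic 3D Euler equations}, arXiv:2505.06915.

\bibitem[Ma23]{Ma23} S.~Markfelder, \emph{A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion}, arXiv:2311.00851.

\bibitem[PT25]{PT25} U.~Pappalettera and F.~Triggiano, \emph{Dissipative solutions to randomly forced 3D Euler equations}, arXiv:2511.21616.

\end{thebibliography}
\end{document}
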